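\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\pad}{\square}
\newcommand{\tr}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathcal{C}}

\title{Well and Better Structured Systems with Definable Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

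\begin{document}
\maketitle

\begin{abstract}
We study well structured transition systems whose transitions and ordering are both part of the input, given by Presburger formulae or by synchronous automata on finite or infinite words. We prove that it is decidable whether such an ordering is a \emph{better} quasi ordering, a property that is $\Pi^1_2$-complete for arbitrary countable orderings. We also prove one length function theorem for all the well quasi orderings definable in this way. It shows that coverability is Ackermann-complete for the whole class, and primitive recursive for Presburger counter machines of fixed dimension with any Presburger well quasi ordering. Finally, the ideal completion of every system in the class is computable and is again given by automata.
\end{abstract}

\section{Introduction}

{\bf Context:}
A well structured transition system (WSTS) is a transition system that is monotone for a well quasi ordering (wqo) \cite{ACJT96,FS01}. The algorithms for WSTS are generic, but every new ordering has to be analysed by hand. One first proves that it is a wqo. A complexity bound then needs a \emph{length function theorem}, which bounds its controlled bad sequences \cite{FFSS11,SS11}. Forward analysis needs an effective representation of its ideals and a stronger property, being an $\omega^2$-wqo \cite{FG12,GHKKS20}. Nesting powerset constructions freely calls for a still stronger one, being a better quasi ordering (bqo) \cite{NW65,AN00}.

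Finkel and Gupta \cite{FG19} proposed to let an algorithm recognise WSTS, in order to verify individual instances of undecidable models. For Presburger counter machines (PCM), they showed that monotony is undecidable, whereas strong monotony and the wqo property of a Presburger ordering are decidable. They asked about other orderings and other models. Their test mechanises the first step above. It does not say how hard the accepted machines are to verify, nor whether the rest of the theory applies to them. We settle the remaining steps, for a larger class of systems.

\medskip\noindent{\bf Definable orderings:}
A relation is \emph{automatic} if a finite automaton recognises it by reading its arguments synchronously, and \emph{$\omega$-automatic} if a B\"uchi automaton does so on infinite words \cite{BG04}. This covers Presburger arithmetic, B\"uchi arithmetic, and linear arithmetic over the reals and integers. Such orderings can be very different from the usual ordering on $\N^d$. For instance, Rado's wqo \cite{Rado54}, which is not a bqo, is Presburger-definable.

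The wqo property of an automatic ordering is decidable by means of Ramsey quantifiers \cite{Rub08,FG19}. Bergstr\"a{\ss}er, Ganardi, Lin and Zetzsche determined the complexity of these tests \cite{BGLZ22,BGLZ24}. Dumas and Lopez \cite{DL26} study the wqo property in a different setting, for classes of graphs. Delhomm\'e \cite{Del04} proved that automatic ordinals are below $\omega^\omega$, and the same bound holds for the heights of automatic well-founded partial orders \cite{KM08}. Heights measure descending sequences only, and do not bound bad sequences. We know of no length function theorem for arbitrary automatic or Presburger wqos, and of no test for the bqo property in either class.

The bqo property is of a different nature from the wqo property. A counterexample is indexed by a well-founded tree of arbitrary countable rank, the resulting hierarchy between wqo and bqo has length $\omega_1$ \cite{Mar94}, and being a bqo is $\Pi^1_2$-complete \cite{Mar95}. Carroy and Pequignot \cite{CP14} proved that a wqo is a bqo if its non-principal ideals form a bqo. This suggests passing to ideals repeatedly, but gives no criterion for stopping.

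\medskip\noindent{\bf Our contributions:}

We give an algorithm that decides whether an automatic quasi ordering is a bqo (Theorem~\ref{thm:bqo}). It runs in doubly exponential time on deterministic automata. The proof shows that the transfinite hierarchy collapses to a finite level that is computable from the automaton. No fixed level is enough, even for Presburger orderings. We also show that the ideals of an automatic wqo form an automatic structure, effectively (Theorem~\ref{thm:ideals}). Results of Kaiser, Rubin and B\'ar\'any \cite{KRB08} and of Kuske \cite{Kus10} let us transfer all this to infinite words. In the table, D means decidable, U undecidable, and new entries are in bold.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l|X|X|X|}
\hline
Ordering & Is it a wqo? & Is it an $\omega^2$-wqo? & Is it a bqo?\\ \hline
Presburger & D \cite{FG19} & {\bf D} & {\bf D}\\ \hline
automatic & D \cite{Rub08,BGLZ22} & {\bf D} [Theorem \ref{thm:ideals}] & {\bf D} [Theorem \ref{thm:bqo}]\\ \hline
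$\omega$-automatic & D [Proposition \ref{prop:omega}] & {\bf D} & {\bf D} [Corollary \ref{cor:all}]\\ \hline
recursive & U \cite{FG19} & U & U\\ \hline
\end{tabularx}
\medskip

We also bound the controlled bad sequences of every automatic wqo (Theorem~\ref{thm:length}). It follows that no definable ordering makes coverability harder than it is for reset Petri nets. For PCM, the level of the upper bound depends only on the number of counters.

\medskip\noindent
\begin{tabularx}{\textwidth}{|X|l|}
\hline
WSTS, with the ordering in the input & Coverability [Theorem \ref{thm:cover}]\\ \hline
$d$-PCM with a Presburger wqo, $d$ fixed & {\bf in $\mathbf F_{d+3}$}\\ \hline
PCM with a Presburger wqo & {\bf Ackermann-complete}\\ \hline
automatic or $\omega$-automatic & {\bf Ackermann-complete}\\ \hline
\end{tabularx}
\medskip

The ordering does have to be supplied: whether a suitable one exists is undecidable (Proposition~\ref{prop:synth}).

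\medskip\noindent{\bf Outline:}
Section~\ref{sec:prelim} gives the definitions and reduces infinite words to finite words. Section~\ref{sec:cover} treats bad sequences and coverability. Section~\ref{sec:bqo}, which can be read independently of Section~\ref{sec:cover}, treats ideals and the bqo property.

\section{Automatic systems and WSTS}\label{sec:prelim}

\subsection{Well and better quasi orderings}

Let $\preceq$ be a quasi ordering on $X$. We write $\up Y$ and $\down Y$ for the upward and downward closures of $Y\subseteq X$. A finite or infinite sequence $x_0,x_1,\dots$ is \emph{bad} if $x_i\not\preceq x_j$ whenever $i<j$. The ordering is a \emph{wqo} if all bad sequences are finite. In that case every infinite sequence has an infinite nondecreasing subsequence, and every upward closed set is $\up Y$ for a finite $Y$. The \emph{maximal order type} of a wqo is the rank of its tree of bad sequences.

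An \emph{ideal} is a nonempty, downward closed, directed set. The ideals, ordered by inclusion, form the \emph{completion} $\Idl(X)$. We call $X$ \emph{$j$-well} if the $j$-fold completion $\Idl^j(X)$ is a wqo. Thus $0$-well means wqo, and $1$-well is equivalent to $\omega^2$-wqo \cite{FG12}. Principal ideals show that $(j+1)$-well implies $j$-well. The ideals of a subset embed into those of $X$ by $J\mapsto\down J$, and every ideal of $Y_1\cup Y_2$ comes in this way from $Y_1$ or from $Y_2$. Hence being $j$-well passes to subsets and to finite unions.

For an infinite $A\subseteq\N$, let $[A]^\omega$ be the set of its infinite subsets. For $Z\in[A]^\omega$, put $Z^-=Z\setminus\{\min Z\}$. An \emph{array on $A$} is a map $f$ defined on $[A]^\omega$ such that each value $f(Z)$ is determined by a finite initial segment of $Z$.

\begin{definition}[\cite{NW65}]
An array $f$ with values in $X$ is \emph{bad} if $f(Z)\not\preceq f(Z^-)$ for all $Z$. The quasi ordering is a \emph{bqo} if it has no bad array.
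\end{definition}

We use two classical facts \cite{NW65,Peq17}. First, a bqo is a wqo, and its downward closed sets form a bqo under inclusion. So a bqo is $j$-well for all $j$. Second, an array on $A$ with finitely many values is constant on $[B]^\omega$ for some infinite $B\subseteq A$. We call the passage from $A$ to such a subset \emph{thinning}.

\begin{example}\label{ex:rado}
Let $X_k$ be the set of strictly increasing $k$-tuples of natural numbers. Order $X_1$ by equality, and $X_{k+1}$ by
\[
(s,n)\preceq(t,m)\iff (s\preceq t\text{ and }n\le m)\ \text{ or }\ n<\max t .
\]
These relations are Presburger-definable. They are transitive because $s\preceq t$ implies $\max s\le\max t$. The ordering $X_2$ is Rado's. Each $X_{k+1}$ is a wqo: in an infinite sequence of pairs $(s,n)$, either $\max s$ is unbounded or some $s$ occurs infinitely often. Its non-principal ideals are $X_{k+1}$ itself and the sets $I_s=\down\{(s,n):n>\max s\}$, and $I_s\subseteq I_t$ iff $s\preceq t$. So $X_{k+1}$ is $(j+1)$-well iff $X_{k+1}$ and $X_k$ are $j$-well. By induction, $X_k$ is $j$-well exactly when $j\le k-2$.
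\end{example}

\subsection{Automatic systems}

An ordered transition system $(X,\to,\preceq)$ is \emph{monotone} if $x\to y$ and $x\preceq x'$ imply $x'\to^* y'$ for some $y'\succeq y$. It is \emph{strongly monotone} if $y'$ can always be reached in exactly one step. A \emph{WSTS} is a monotone system whose ordering is a wqo. \emph{Coverability} asks, given $x$ and $y$, whether $x\to^*y'$ for some $y'\succeq y$.

The system is \emph{automatic} if $X$ is a regular set of words, and $\to$ and $\preceq$ are recognised by finite automata that read two words in parallel, the shorter one being padded with a new letter $\pad$. It is \emph{$\omega$-automatic} if the same holds with infinite words and B\"uchi automata. In both cases, first-order definable relations are effectively of the same kind \cite{BG04}.

A \emph{$d$-PCM} has configurations in $Q\times\N^d$, with $Q$ finite, and transitions given by quantifier-free Presburger formulae with congruences \cite{FG19}. Presburger orderings are given in the same way. Writing the counters in binary turns these data into an automatic system in elementary time.

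\begin{proposition}[\cite{Rub08,BGLZ22}]\label{prop:wqo}
Whether an automatic quasi ordering, given by a deterministic automaton, is a wqo can be decided in polynomial time.
\end{proposition}

Indeed, an infinite bad sequence is an infinite directed clique of $\not\preceq$, and the existence of such a clique is in NL by \cite{BGLZ22}.

\paragraph*{Normal form.}
Let $\preceq$ be an automatic quasi ordering on $X$, and let $\Sigma$ be its alphabet together with $\pad$. We extend $\preceq$ to $\Sigma^*$. For $x\in X$, the word $x\pad^i$ is equivalent to $x$. All other words form one new equivalence class, incomparable with the rest. This does not affect being $j$-well or being a bqo.

Take the minimal complete deterministic automaton over $\Sigma\times\Sigma$ for the pairs $x\preceq y$ with $|x|=|y|$. Its size is polynomial in that of deterministic automata for the original data. Let $S$ be its set of states, $s_0$ its initial state and $P_0$ its set of accepting states. For $|u|=|v|$, let $\tr uv$ be the map $S\to S$ induced by reading $(u,v)$. These maps act on the right and form a finite monoid $M$, with $\tr{uu'}{vv'}=\tr uv\tr{u'}{v'}$. We have
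\[
x\preceq y\iff s_0\tr{x\pad^i}{y\pad^j}\in P_0\qquad\text{whenever }|x|+i=|y|+j .
\]
Inside brackets, an exponent $*$ stands for the one that makes the two lengths equal. The factor of $x$ from position $i$ included to position $j$ excluded is $x[i,j)$.

\subsection{From infinite words to finite words}

We use the following two results.

\begin{theorem}[{\cite[Proposition 3.1 and Corollary 2.8]{KRB08}}]\label{thm:krb}
Let $\approx$ be an $\omega$-automatic equivalence on a nonempty $\omega$-regular set. Let $C$ be the square of the size of the larger of two $\omega$-semigroups recognising them. Then $\approx$ has countably many classes iff there are words $z_1,\dots,z_C$ such that every class contains a word that differs from some $z_i$ in finitely many positions. Moreover, an $\omega$-automatic presentation of a countable structure can be effectively turned into an automatic one.
\end{theorem}

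\begin{theorem}[\cite{Kus10,KRB08}]\label{thm:kuske}
An uncountable partial order with an $\omega$-automatic presentation contains a copy of $(\mathbb R,\le)$ or an uncountable antichain.
\end{theorem}

In both statements an element may have several names.

\begin{proposition}\label{prop:omega}
It is decidable whether the quasi ordering of an $\omega$-automatic system is a wqo. If it is, one can compute in elementary time an automatic system with the same ordering up to equivalence. If the given system is monotone, then so is the new one, and they have the same coverability relation.
\end{proposition}

\begin{proof}
Let $x\approx y$ mean $x\preceq y\preceq x$. By Theorem~\ref{thm:kuske}, a wqo has countably many classes. The condition on $(z_1,\dots,z_C)$ in Theorem~\ref{thm:krb} has a fixed number of quantifiers, so a B\"uchi automaton of elementary size recognises it. If its language is empty, we reject. Otherwise it contains an ultimately periodic tuple of elementary size.

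Let $(i,u)$ name the word obtained from $z_i$ by replacing its first $|u|$ letters with $u$. Every class then contains a named word, and $\omega$-automatic relations become automatic on names, at an elementary cost. We finish the test with Proposition~\ref{prop:wqo}. On names, put $x\Rightarrow y$ if $x\approx x'\to y'\approx y$ for some $x',y'$. A run of $\to$ gives a run of $\Rightarrow$ through the same classes. By monotony, a run of $\Rightarrow$ from $x$ to $y$ gives a run of $\to$ from $x$ into $\up y$. Both remaining claims follow.
\end{proof}

\section{The complexity of coverability}\label{sec:cover}

Let $F_0(m)=m+1$, let $F_{k+1}(m)=F_k^{m+1}(m)$, and let $F_\omega(m)=F_{m+1}(m)$. We use the associated complexity classes $\mathbf F_k$ and $\mathbf F_\omega$ of \cite{Sch16}. The class $\mathbf F_\omega$, called Ackermann, contains the problems solvable in time $F_\omega(p(n))$ with $p$ primitive recursive.

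\subsection{Bad sequences}

We keep track of where the next element of a bad sequence can lie.

\begin{definition}
A \emph{stratification of height $h$} of $(X,\preceq)$ is a family of subsets of $X$, called \emph{regions}, each with a level in $\{0,\dots,h\}$, such that:
\begin{itemize}
\item finitely many \emph{initial} regions cover $X$;
\item for each region $D$ and each $x\in D$, the set $D\setminus\up x$ is covered by finitely many regions of smaller level, called the \emph{children} of $D$ at $x$.
\end{itemize}
\end{definition}

The next proof splits words according to their prefixes, as in \cite{Del04}. A set of states records the effect of all the earlier elements at once.

\begin{lemma}\label{lem:strat-aut}
An automatic wqo in normal form has a stratification of height $h=|S|\,2^{|S|}$, with one initial region and at most $|\Sigma|^{|x|+2}$ children at $x$.
\end{lemma}

\begin{proof}
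For $u\in\Sigma^*$ and $T\subseteq S$, let
\[
D(u,T)=\{uv : s\tr{\pad^*}{v}\notin P_0\text{ for all }s\in T\}.
\]
The \emph{label} of $(u,T)$ is $(r,T)$, where $r=s_0\tr uu$. The initial region is $D(\varepsilon,\emptyset)=\Sigma^*$. The children of $D(u,T)$ at $x=uv$ are the singletons $\{uv'\}$ with $|v'|\le|v|$, and the regions $D(uw,T_w)$ with $|w|=|v|+1$, where
\[
T_w=T\tr{\pad^*}{w}\ \cup\ \{r\tr{v\pad}{w}\}.
\]
They cover $D(u,T)\setminus\up x$. Indeed, for a word $y$ with prefix $uw$, the first part of $T_w$ expresses $y\in D(u,T)$ and the second part expresses $x\not\preceq y$. Singletons have level $0$ and no children.

We claim that no label repeats along a branch. Suppose that $(u,T)$ is split at $uv$ and has a descendant $(uz,T)$ with the same label $(r,T)$. Then $|z|>|v|$, and following the branch gives
\[
r\tr zz=r,\qquad r\tr{v\pad^*}{z}\in T,\qquad T\tr{\pad^*}{z}\subseteq T.
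\]
So $s_0\tr{uz^iv\pad^*}{uz^j}\in T$ for all $i<j$. Since $uv\in D(u,T)$, this gives $uz^iv\not\preceq uz^jv$ for all $i<j$, which is impossible in a wqo. There are at most $h$ labels, so we can give level $h-j\ge1$ to the regions $D(u,T)$ at depth $j$.
\end{proof}

For Presburger orderings, the height can be taken to be the dimension. As in \cite{BGLZ24}, we compare a pair of points with the pairs far out on an arithmetic progression.

\begin{lemma}\label{lem:strat-pres}
A Presburger wqo of size $n$ on $Q\times\N^d$ has a stratification of height $d$. The number of initial regions is at most exponential in $n$, and the number of children at a configuration is at most exponential in $n$ and its binary length.
\end{lemma}

\begin{proof}
The atoms of the formulae are inequalities $a\cdot x+b\cdot y\ge c$ and congruences, whose moduli divide some $m$. Let $\Lambda$ consist of the unit vectors and all the vectors $a,b$ of the inequalities. The \emph{colour} of $(q,x)$ consists of $q$, the residue of $x$ modulo $m$, and the truth values of the inequalities at $(x,x)$. A region is the set of configurations of one colour whose counters lie in an affine subspace $H$ of $\mathbb Q^d$. Its level is $\dim H$. The initial regions have $H=\mathbb Q^d$.

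Let $(q,x)$ and $(q,y)$ lie in one region. Let $B$ be the maximum of the entries of $x$ and of the numbers $|a\cdot x|+|b\cdot x|+|c|$. Call $\lambda\in\Lambda$ \emph{moving} if $z\mapsto\lambda\cdot z$ is not constant on $H$. We claim that $(q,x)\preceq(q,y)$ if $|\lambda\cdot y|>B$ for all moving $\lambda$. The lemma follows, by taking as children the intersections of the region with the hyperplanes $\lambda\cdot z=j$, for $\lambda$ moving and $|j|\le B$.

Put $z_i=x+i(y-x)$. For a moving $\lambda$, the value $\lambda\cdot z_i$ tends to infinity with the sign of $\lambda\cdot y$. In particular every coordinate is constant or increasing, so $z_i\in\N^d$. Also $z_i\equiv x\equiv y\pmod m$. Compare an inequality at $(x,y)$ and at $(z_i,z_j)$, where $i$ is large and $j$ is much larger.
\begin{itemize}
\item If $b$ is moving, it holds at either pair iff $b\cdot y>0$.
\item If neither $a$ nor $b$ is moving, its left side has the same value at both pairs.
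\item If only $a$ is moving, it has the same truth value at $(x,y)$ as at $(x,x)$, hence as at $(y,y)$, because the colours agree. It therefore holds iff $a\cdot y>0$, and the same is true at $(z_i,z_j)$.
\end{itemize}
So along a fast growing sequence of indices, all pairs $(z_i,z_j)$ with $i<j$ satisfy the same atoms as $(x,y)$. Since $\preceq$ is a wqo, one of them is increasing. This proves the claim.
\end{proof}

For a nondecreasing $g$ with $g(m)>m$, define $G_0(m)=m+1$ and $G_{k+1}(m)=G_k^{g(m)}(m)$.

\begin{theorem}\label{thm:length}
For every elementary function $E$ there is an elementary $g$ with the following property. Let $\preceq$ be a wqo with a description of size at most $n$. Put $h=|S|\,2^{|S|}$ if it is automatic, and $h=d$ if it is a Presburger wqo on $Q\times\N^d$. Then every bad sequence $x_0,\dots,x_{L-1}$ with $|x_i|\le E(n+i)$ satisfies $L\le G_{h+1}(n)$. Moreover, the maximal order type of $\preceq$ is less than $\omega^{h+1}$.
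\end{theorem}

\begin{proof}
Start with the list of initial regions. At step $i$, take the first region in the list that contains $x_i$ and replace it by its children at $x_i$. Such a region exists, because the list covers the complement of $\up\{x_0,\dots,x_{i-1}\}$. Count the regions in the list by level, highest level first. The resulting vector in $\N^{h+1}$ decreases lexicographically at each step. This bounds the maximal order type. By Lemmas~\ref{lem:strat-aut} and~\ref{lem:strat-pres}, the entries before step $i$ are less than $g(n+i)$, for an elementary $g$ that depends only on $E$.

We conclude with the usual estimate for lexicographic descent (compare \cite{FFSS11}). If $v_m>\dots>v_{m'-1}$ in $\N^k$ and the entries of $v_i$ are less than $g(i)$, then $m'\le G_k(m)$. This is clear for $k=0$. In dimension $k+1$, the sequence consists of at most $g(m)$ blocks with a constant first entry. By induction, a block that starts at index $i$ ends before index $G_k(i)$. As $G_k$ is increasing, $m'\le G_k^{g(m)}(m)$.
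\end{proof}

\subsection{Coverability}

In an $\omega$-automatic instance of coverability, the two configurations are ultimately periodic words. The upper bounds below need only plain monotony and allow infinite branching.

\begin{theorem}\label{thm:cover}
Coverability, with the system and its ordering in the input, is Ackermann-complete for $\omega$-automatic WSTS, for automatic WSTS, and for PCM that are WSTS for a Presburger ordering. For such PCM of fixed dimension $d\ge1$, it is in $\mathbf F_{d+3}$.
\end{theorem}

\begin{proof}
Reset Petri nets belong to all three classes, and their coverability problem is Ackermann-hard \cite{Sch10}. For the upper bounds, Proposition~\ref{prop:omega} lets us assume that the system is automatic. Let $y$ be the target and $n$ the size of the input. We run the backward algorithm \cite{ACJT96,FS01}:
\[
U_0=\up y,\qquad U_{i+1}=\up(U_i\cup Pre(U_i)).
\]
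By monotony $Pre^*(\up y)$ is upward closed, so it is the union of the $U_i$. Each step is a product and a projection of nondeterministic automata, and multiplies the number of states by a factor that depends only on the input. So $U_i$ has an automaton of size elementary in $n+i$. If $U_{i+1}\setminus U_i$ is nonempty, it therefore contains a word $x_i$ of length elementary in $n+i$.

For $i<j$, the upward closed set $U_j$ contains $x_i$ and not $x_j$. Hence the sequence $(x_i)$ is bad. By Theorem~\ref{thm:length}, the algorithm stops in time elementary in $G_{h+1}(n)$.

The function $G_1$ is elementary, and each $G_{k+1}$ is obtained by one iteration. So $G_{d+1}$ is bounded by a fixed iterate of $F_{d+2}$, which gives the bound in dimension $d$. For the general bound, let $m$ be large enough that $g\le F_3$ from $m$ on. Then $G_k(m)\le F_{2k+2}(m)$ for all $k$, by induction:
\[
G_{k+1}(m)\le F_{2k+3}(g(m))\le F_{2k+3}^2(m)\le F_{2k+4}(m).
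\]
Since $h$ is elementary in $n$, the problem is in $\mathbf F_\omega$.
\end{proof}

\begin{remark}
Coverability in lossy FIFO systems is not in $\mathbf F_\omega$ \cite{CS08}. Hence no primitive recursive reduction turns them into automatic or $\omega$-automatic WSTS, whichever encoding and ordering it uses.
\end{remark}

\section{Testing whether an ordering is better}\label{sec:bqo}

\subsection{The completion}

The completion of a WSTS has the ideals as configurations, with a transition from $I$ to each maximal ideal included in $\down Post(I)$ \cite{FG12,BFM18}. We name an ideal by the limit of a cofinal sequence, much as infinite words name infinite sets in the treatment of Ramsey quantifiers \cite{Rub08}.

\begin{theorem}\label{thm:ideals}
Given an automatic system whose ordering is a wqo, one can compute an automatic presentation of $(X\sqcup\Idl(X);\to,\preceq,\in,\subseteq)$. Hence the completion of an automatic WSTS is effectively automatic. It is decidable, given $j$, whether an automatic quasi ordering is $j$-well, and in particular whether it is an $\omega^2$-wqo.
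\end{theorem}

\begin{proof}
Let an infinite word $\nu=(a_0,T_0)(a_1,T_1)\cdots$ over $\Sigma\times2^S$ name the set
\[
D_\nu=\{x\in X: s_0\tr{x}{a_0\cdots a_{|x|-1}}\in T_{|x|}\}.
\]
The relation $x\in D_\nu$ is $\omega$-automatic. Every ideal $I$ has a name. To see this, take a nondecreasing sequence $(y_n)$ cofinal in $I$, and pad $y_n$ so that $|y_n|>n$. Pass to a subsequence on which, for each $i$, the letter of $y_n$ at position $i$ and the set $\{s:s\tr{\pad^*}{y_n[i,|y_n|)}\in P_0\}$ are eventually constant. Call their limits $a_i$ and $T_i$. Then $x\in D_\nu$ iff $x\preceq y_n$ for all large $n$, that is, iff $x\in I$.

The conditions ``$D_\nu$ is an ideal'' and $D_\nu\subseteq D_{\nu'}$ are first-order, so the structure is effectively $\omega$-automatic. It is countable, since the complement of an ideal is the upward closure of a finite set. Theorem~\ref{thm:krb} gives an automatic presentation. The transitions of the completion are first-order definable in it. To decide $j$-wellness, alternate this construction with Proposition~\ref{prop:wqo}.
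\end{proof}

\subsection{Frames}

Theorem~\ref{thm:ideals} produces a new automaton at every step. We now describe some of the iterated ideals with the \emph{original} automaton, changing only the padding and the accepting states. Fix an automatic quasi ordering in normal form.

\begin{definition}
A \emph{frame} is a pair $(c,P)$, with $c\in\Sigma^+$ and $P\subseteq S$, such that $\tr cc$ is idempotent and $s\in P\iff s\tr cc\in P$ for all $s$. It defines a relation on $\Sigma^*$:
\[
x\preceq_{c,P}y\iff |x|\equiv|y|\ (\mathrm{mod}\ |c|)\ \text{ and }\ s_0\tr{xc^i}{yc^j}\in P,
\]
where $i,j$ are any exponents that make the lengths equal. The frame is \emph{well} if $\preceq_{c,P}$ is a wqo. Its \emph{signature} is $(\tr cc,P)$.
\end{definition}

The pair $(\pad,P_0)$ is a frame and defines $\preceq$. Here $\tr\pad\pad$ is idempotent because the automaton is minimal and doubling a letter $(\pad,\pad)$ changes the class of neither word. There are infinitely many frames, but at most $|M|\,2^{|S|}$ signatures.

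Fix a well frame $(c,P)$ and write $R$ for $\preceq_{c,P}$. A \emph{$c$-word} is a word whose length is a multiple of $|c|$. Its \emph{type} is
\[
\tau(v)=(\tr vv,\tr{c^*}{v})\in M\times M.
\]
The map $\tau$ is a morphism on $c$-words. A word $p$ \emph{absorbs} $\mu\in M$ if $s_0\tr pp\,\mu=s_0\tr pp$, and it absorbs a type if it absorbs its first component. A word that ends with a factor of idempotent type $e$ absorbs $e$. Two rules follow directly from the definitions.
\begin{description}
\item[(Head)] If $s_0\tr pp=s_0\tr{p'}{p'}$, then $pu\mathrel R pv\iff p'u\mathrel R p'v$.
\item[(Tail)] If $|x|\le|q|$ and $v,v'$ are $c$-words of the same type, then $x\mathrel R qv\iff x\mathrel R qv'$.
\end{description}

Let $w$ be a nonempty $c$-word of idempotent type $e$, and let $t$ be a $c$-word. For $p\in\Sigma^*$ put
\[
I(p)=\{x: x\mathrel R pw^mt\text{ for all large }m\}.
\]
Note that $I(pw)=I(p)$. Take the least $k$ with $|w^k|\ge|t|$, and let
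\[
P'=\{s: s\,\tr ww\,\tr{tc^*}{w^k}\,\tr{c^*}{wt}\in P\}.
\]
Since $\tr ww$ is idempotent, $(w,P')$ is a frame. We call it the frame \emph{derived} from $(c,P)$ by $(w,t)$. Lemmas~\ref{lem:derived} to~\ref{lem:remove} use this notation.

\begin{lemma}\label{lem:derived}
\leavevmode
\begin{enumerate}
\item If $p$ absorbs $e$ and $u$ is a $c$-word of type $\tau(t)$, then $pu\in I(p)$.
\item For every $p$, the set $I(p)$ is an ideal of $R$, equal to $\down\{pw^nt:n\ge1\}$.
\item $p\preceq_{w,P'}q$ iff $|p|\equiv|q|\pmod{|w|}$ and $I(p)\subseteq I(q)$.
\end{enumerate}
Consequently $\preceq_{w,P'}$ is a quasi ordering. It is a bqo if $R$ is a bqo, and it is $j$-well if $R$ is $(j+1)$-well.
\end{lemma}

\begin{proof}
(1) Choose $l$ with $|w^l|\ge|u|$. The sequence $(pw^{(l+1)i}u)_i$ has an increasing pair. By (Head), $pu\mathrel R pw^mu$ for some $m>l$. By (Tail) with $q=pw^l$, we get $pu\mathrel R pw^{m'}t$ for all $m'>l$.

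(2) For $n\ge1$ the word $pw^n$ absorbs $e$, so $pw^nt\in I(pw^n)=I(p)$ by (1). The set $I(p)$ is downward closed, and any two of its elements lie below $pw^nt$ for large $n$.

(3) After padding with $w$, we may assume $|p|=|q|$. Since $e$ is idempotent, for all $n\ge1$ and $m>n+k$ we have
\[
pw^nt\mathrel R qw^mt\iff s_0\tr pq\in P'.
\]
With (2), this proves the equivalence.

Up to equivalence, $\preceq_{w,P'}$ is therefore a finite disjoint union of subsets of $\Idl(\Sigma^*,R)$. The last claims follow.
\end{proof}

When the derived frame is well, an ideal does not depend on which words of type $e$ are used to approach it.

\begin{lemma}\label{lem:content}
Suppose that $(w,P')$ is well. If $p$ absorbs $e$ and $\alpha$ is a $c$-word of type $e$, then $I(p\alpha)=I(p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derived}(3), the ideals $I(q)$ form a wqo under inclusion. By Lemma~\ref{lem:derived}(2), the inclusion $I(pu)\subseteq I(pv)$ says that, for every $n\ge1$, we have $puw^nt\mathrel R pvw^mt$ for all large $m$. So (Head) also holds for these inclusions.

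Choose $n_0<n_1<\cdots$ such that the ideals $I(pw^{n_j}\alpha)$ are nondecreasing. Let $x\in I(pw^{n_0}\alpha)$, and take $j$ with $n_j\ge|x|$. Then $x\mathrel R pw^{n_j}\alpha w^mt$ for all large $m$. By (Tail) we can erase $\alpha$, so $x\in I(pw^{n_j})=I(pw^{n_0})$. Thus $I(pw^{n_0}\alpha)\subseteq I(pw^{n_0})$, and (Head) gives $I(p\alpha)\subseteq I(p)$.

This applies to each $p\alpha^i$ in place of $p$, so the sequence $I(p\alpha^i)$ is nonincreasing. In a wqo it must stabilise. Hence $I(p\alpha^i)\subseteq I(p\alpha^{i+1})$ for some $i$, and (Head) gives $I(p)\subseteq I(p\alpha)$.
\end{proof}

\begin{lemma}\label{lem:remove}
Suppose that $(w,P')$ is well. Let $x=p\alpha u$ and $y=q\beta v$, where $p,q$ absorb $e$, the $c$-words $\alpha,\beta$ have type $e$, and the $c$-words $u,v$ have type $\tau(t)$. Suppose that $\beta=\beta'\gamma$, where $\gamma$ is a $c$-word of type $e$ and $|x|\le|q\beta'|$. If $p\preceq_{w,P'}q$, then $x\mathrel R y$.
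\end{lemma}

\begin{proof}
Lemmas~\ref{lem:derived} and~\ref{lem:content} give $x\in I(p\alpha)=I(p)\subseteq I(q)=I(q\beta)$. So $x\mathrel R q\beta'\gamma w^mt$ for some $m$. The words $\gamma w^mt$ and $\gamma v$ have the same type, and (Tail) applies.
\end{proof}

The last lemma on frames shows that one well frame per signature is enough. The idea of exchanging words with the same diagonal behaviour by transitivity comes from \cite{KRB08}, where it is used to count equivalence classes.

\begin{lemma}\label{lem:exchange}
Let $(c_1,P)$ and $(c_2,P)$ be well frames with $\tr{c_1}{c_1}=\tr{c_2}{c_2}=\mu$. There is $N\ge1$ such that $p\preceq_{c_1,P}q\iff p\preceq_{c_2,P}q$ whenever $p$ and $q$ absorb $\mu$ and $|p|\equiv|q|\pmod N$.
\end{lemma}

\begin{proof}
Choose powers $a$ of $c_1$ and $b$ of $c_2$, of the same length $N\ge1$, such that $\tr ab$ and $\tr ba$ are idempotent. On pairs of words of equal length, both frames define the same quasi ordering, which we write $\sqsubseteq$.

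Let $p$ absorb $\mu$. As the first frame is well, $pb^i\preceq_{c_1,P}pb^j$ for some $i<j$. This means that $s_0\tr pp\tr ab\in P$, so $pa^n\sqsubseteq pb^n$ for all $n$. As the second frame is well, we also have $pb^n\sqsubseteq pa^n$ for all $n$. The same holds for $q$. Choosing $i,j$ with $|pa^i|=|qa^j|$, we obtain $pa^i\sqsubseteq qa^j\iff pb^i\sqsubseteq qb^j$ by transitivity.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg} derives frames as long as new signatures appear.

\begin{algorithm}
\caption{Deciding whether an automatic quasi ordering is a bqo}\label{alg}
\begin{algorithmic}[1]
\If{$(\pad,P_0)$ is not well} \Return no \EndIf
\State $\C\gets\{(\pad,P_0)\}$
\While{some $(c,P)\in\C$ is unmarked}
  \State mark $(c,P)$
  \ForAll{idempotent types $e$ of nonempty $c$-words, and all types $\theta$ of $c$-words}
    \State choose shortest $c$-words $w\ne\varepsilon$ and $t$ with $\tau(w)=e$ and $\tau(t)=\theta$
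    \State let $(w,P')$ be the frame derived from $(c,P)$ by $(w,t)$
    \If{$(w,P')$ is not well} \Return no \EndIf
    \If{no frame in $\C$ has the signature of $(w,P')$} add $(w,P')$ to $\C$ \EndIf
  \EndFor
\EndWhile
\State \Return yes
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:term}
Algorithm~\ref{alg} halts in time doubly exponential in the size of the automaton. Every frame that it tests is obtained from $(\pad,P_0)$ by at most $\kappa=|M|\,2^{|S|}$ derivations.
\end{proposition}

\begin{proof}
The frames in $\C$ have distinct signatures, so there are at most $\kappa$ of them, and $|M|\le|S|^{|S|}$. Types and shortest representatives are found by a search in the graph whose vertices are the pairs of an element of $M\times M$ and a position in $c$. The representatives have length at most $|M|^2|c|$. So all the words used have length at most $|M|^{2\kappa}$. With a fresh padding symbol, $\preceq_{w,P'}$ is recognised by a deterministic automaton with $O(|S|\,|w|)$ states. Proposition~\ref{prop:wqo} performs the tests.
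\end{proof}

It remains to show that these finitely many tests exclude bad arrays of every rank. Assume that the algorithm answers yes, and let $\C$ be the final set of frames. An array of words is \emph{$\C$-bad} if it is bad for one of the frames in $\C$. We shall shorten such an array until we reach a contradiction.

Let $\ell$ be a common multiple of the lengths $|c|$ for $(c,P)\in\C$. By Ramsey's theorem, fix $K$ such that every colouring of the pairs of a $K$-element set by $M\times M$ has a monochromatic set of four elements.

A \emph{cut} of an array of words $g$ is an array $r$ of natural numbers with $r(Z)\le|g(Z)|$ and $r(Z)\equiv|g(Z)|\pmod\ell$. It is \emph{free} if
\[
r(Z^-)\ge|g(Z)|\quad\text{for all }Z.
\]
So the part of $g(Z^-)$ that follows a free cut is read only against padding when $g(Z)$ is compared with $g(Z^-)$. We write $g[r,r')$ for the array $Z\mapsto g(Z)[r(Z),r'(Z))$. Inequalities between cuts and conditions on factors are meant for all $Z$. All these properties survive thinning.

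\begin{lemma}\label{lem:cutA}
Let $g$ be bad for $(c,P)\in\C$, and let $\rho\le r'<r$ be cuts of $g$ with $r'$ free. Suppose that $g[\rho,r)$ and $g[r',r)$ have the same constant idempotent type $e$, and that $g[0,\rho)$ absorbs $e$. Then $g[0,\rho)$ is $\C$-bad after thinning.
\end{lemma}

\begin{proof}
Thin so that $g[r,|g|)$ has a constant type $\theta$. Let $(w,P')$ be the frame that the algorithm derived from $(c,P)$ for $e$ and $\theta$. It is well, and some $(c',P')\in\C$ has the same signature. Take $N$ from Lemma~\ref{lem:exchange} for these two frames, and thin so that $\rho$ is constant modulo $N$.

Let $p$ and $q$ be the values of $g[0,\rho)$ at $Z$ and $Z^-$. If $p\preceq_{c',P'}q$, then $p\preceq_{w,P'}q$ by Lemma~\ref{lem:exchange}. Apply Lemma~\ref{lem:remove} to $x=g(Z)$ and $y=g(Z^-)$, with $\gamma$ the value of $g[r',r)$ at $Z^-$. Its length condition holds because $r'$ is free. We get $g(Z)\preceq_{c,P}g(Z^-)$, a contradiction. So $g[0,\rho)$ is bad for $(c',P')$.
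\end{proof}

\begin{lemma}\label{lem:cutB}
After thinning, every $\C$-bad array $g$ has a cut $\rho<|g|$ such that $g[0,\rho)$ is $\C$-bad.
\end{lemma}

\begin{proof}
The length $|g|$ is unbounded on every $[B]^\omega$ in the domain. Otherwise thinning would make $g$ constant, and a constant array is not bad. So we can thin to a set $A$ on which $|g|\ge K\ell$, the residue of $|g|$ modulo $K\ell$ is constant, and the truth value of $|g(Z^-)|>|g(Z)|$ is constant.

This inequality must be true. Suppose not, and let $\sigma$ be a finite initial segment of $A$ that determines $g(A)$. Every $Y\in[A\setminus\sigma]^\omega$ is obtained from $\sigma\cup Y$ by removing least elements. Hence $|g(Y)|\le|g(\sigma\cup Y)|=|g(A)|$, and $|g|$ is bounded on $[A\setminus\sigma]^\omega$.

It follows that $|g(Z^-)|\ge|g(Z)|+K\ell$. So the cuts $|g|-i\ell$, for $0\le i<K$, are free. For each $Z$, three of them, $r''<r'<r$, delimit three factors of the same type $e$, for the frame in which $g$ is bad. This type is idempotent. Thin so that the choice of the three cuts and $e$ are constant. Then $g[0,r')$ absorbs $e$, and Lemma~\ref{lem:cutA} applies with $\rho=r'$.
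\end{proof}

Lemma~\ref{lem:cutB} alone is not contradictory, because the domain shrinks at each application. We need a form of the minimal bad array argument of Nash-Williams. The usual form requires a ranking compatible with the ordering, which length is not. Comparing lengths one shift apart avoids this requirement.

\begin{lemma}\label{lem:min}
If a $\C$-bad array exists, then there is a $\C$-bad array $f$ with the following property. Every cut $\rho$ of a thinning of $f$ such that $f[0,\rho)$ is $\C$-bad becomes free after further thinning.
\end{lemma}

\begin{proof}
For $\C$-bad arrays $f$ on $A$ and $g$ on $B$, write $g\ll f$ if $B\subseteq A$ and $|g(Z^-)|<|f(Z)|$ for all $Z\in[B]^\omega$. This relation is well-founded. Indeed, suppose that $f_{j+1}\ll f_j$ for all $j$, with $f_j$ on $A_j$. Choose $n_0<n_1<\cdots$ with $n_j\in A_{j+1}$, and put $Z_j=\{n_j,n_{j+1},\dots\}\subseteq A_{j+1}$. Then $|f_{j+1}(Z_{j+1})|<|f_j(Z_j)|$ for all $j$, which is impossible.

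Take $f$ minimal for $\ll$. Given $\rho$, thin so that the truth value of $\rho(Z^-)\ge|f(Z)|$ is constant. If it were false, we would have $f[0,\rho)\ll f$.
\end{proof}

\begin{theorem}[Correctness]\label{thm:bqo}
For an automatic quasi ordering $\preceq$, the following are equivalent:
\begin{enumerate}
\item $\preceq$ is a bqo;
\item $\preceq$ is $\kappa$-well, where $\kappa=|M|\,2^{|S|}$;
\item Algorithm~\ref{alg} answers yes.
\end{enumerate}
In particular, the bqo property is decidable, in doubly exponential time if the ordering is given by deterministic automata.
\end{theorem}

\begin{proof}
We know that (1) implies (2). Under (2), every tested frame is well by Lemma~\ref{lem:derived} and Proposition~\ref{prop:term}, so (3) holds.

Assume (3), and suppose that $\preceq$ has a bad array. Since $(\pad,P_0)\in\C$, we can take $f$ as in Lemma~\ref{lem:min}. From now on, types refer to a fixed frame of $\C$ for which $f$ is bad. Thinning finitely many times, we construct free cuts $r_1>r_2>\dots>r_K$ of $f$ such that each $f[0,r_j)$ is $\C$-bad. We start with $r_1=|f|$, which Lemma~\ref{lem:min} makes free.

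Suppose that $r_1,\dots,r_j$ are constructed. Thin so that the types of the factors $f[r_j,r_i)$, for $i<j$, are constant, as well as the set of types absorbed by $f[0,r_j)$. Consider each $i<j$ such that the type $e$ of $f[r_j,r_i)$ is idempotent and is absorbed by $f[0,r_j)$. Let $\rho_{i,j}(Z)$ be the \emph{least} position $\rho\equiv|f(Z)|\pmod\ell$ such that
\begin{equation}\label{eq:least}
f(Z)[\rho,r_i(Z))\text{ has type }e\quad\text{and}\quad f(Z)[0,\rho)\text{ absorbs }e.
\end{equation}
This defines a cut $\rho_{i,j}\le r_j$. Since $r_j$ is free, Lemma~\ref{lem:cutA} makes $f[0,\rho_{i,j})$ $\C$-bad after thinning. Thin again so that one of the cuts $r_j$ and $\rho_{i,j}$ is the smallest of them for all $Z$. Apply Lemma~\ref{lem:cutB} to the prefix that ends at this cut. We obtain a cut $r_{j+1}$ of $f$, smaller than $r_j$ and than every $\rho_{i,j}$, such that $f[0,r_{j+1})$ is $\C$-bad. Lemma~\ref{lem:min} makes it free. This completes the construction.

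Fix $Z$ in the final domain. By the choice of $K$, there are $i<j<k<l$ such that all the factors of $f(Z)$ between two of the cuts $r_i,r_j,r_k,r_l$ have the same type $e$. This type is idempotent. The prefixes that end at $r_j$ and at $r_k$ both end with a factor of type $e$, so they absorb $e$. Thus $\rho_{i,j}$ was defined, and $r_k(Z)$ satisfies~\eqref{eq:least}. But $r_k(Z)\le r_{j+1}(Z)<\rho_{i,j}(Z)$, which contradicts the minimality of $\rho_{i,j}(Z)$.
\end{proof}

\begin{example}
Encode an element $(a,b)$ of Rado's ordering $X_2$ by $0^a10^{b-a-1}1$. The initial frame is well. Derive it by $(w,1)$, where $w$ is a power of $0$ of idempotent type. Then $I(0^a1)$ is the ideal $I_a$ of Example~\ref{ex:rado}. These ideals are pairwise incomparable, so the derived frame is not well. For $X_k$, Lemma~\ref{lem:derived} shows that at least $k-1$ derivations are needed before a test fails.
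\end{example}

\subsection{The better structured problem}

By analogy with the strong well structured problem of \cite{FG19}, the \emph{strong better structured problem} asks whether a given system is strongly monotone for a given relation and this relation is a bqo.

\begin{corollary}\label{cor:all}
For Presburger, automatic and $\omega$-automatic relations, being a wqo, an $\omega^2$-wqo and a bqo are all decidable. The strong well structured problem and the strong better structured problem are decidable for the corresponding systems.
\end{corollary}

\begin{proof}
Reflexivity, transitivity and strong monotony are first-order properties. The rest follows from Proposition~\ref{prop:omega} and Theorems~\ref{thm:ideals} and~\ref{thm:bqo}.
\end{proof}

One can therefore enumerate the definable orderings and test each of them. We finish by showing that one cannot tell whether this search will succeed. The proof uses the restart transitions of \cite{FG19} and the termination ordering of \cite{FS01}.

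\begin{proposition}\label{prop:synth}
It is undecidable whether a given PCM is strongly monotone for some Presburger wqo. The same holds for automatic wqos.
\end{proposition}

\begin{proof}
Fix a Minsky machine $W$ whose set of halting inputs is not recursive. Given a Minsky machine $V$, build a PCM with the counters of $V$ and $W$ and two more counters $p$ and $b$. It has three kinds of moves, all of which decrement $b$ and leave $p$ unchanged. It can perform a step of $V$ or of $W$. It can restart, putting $V$ in its initial configuration and $W$ in its initial configuration with input $p$. If $V$ or $W$ has halted, it can enter a sink state. The sink has a loop that changes no counter, so the infinite runs are those that reach it.

Suppose that $V$ halts in $k$ steps. Every configuration with $b\ge k+2$ then has an infinite run. So the length of a longest run from a configuration belongs to $\{0,\dots,k+1,\infty\}$, and each value is taken on a Presburger set. Comparing these lengths gives a Presburger wqo for which the PCM is strongly monotone.

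Suppose that $V$ does not halt, and that the PCM is strongly monotone for an automatic wqo. The set of configurations with an infinite run is upward closed, hence regular. But $W$ halts on $p$ iff, for some $b$, the restarted configuration with values $p$ and $b$ is in this set. This would make the halting set of $W$ recursive.
\end{proof}

\section{Conclusion and perspective}

Once a system and an ordering are described by Presburger formulae or by synchronous automata, an algorithm can check strong monotony, locate the ordering between wqo and bqo, and construct the completion. Every WSTS found in this way has an Ackermannian coverability problem.

We have no lower bound matching the doubly exponential test of Theorem~\ref{thm:bqo}, and we do not know whether $\kappa$ can be made polynomial in the number of states. Theorem~\ref{thm:length} bounds the maximal order type of an automatic wqo but does not compute it. Our proofs also rely on the fact that a word extends beyond another one in only one place. For tree-automatic orderings, we leave open both the decidability of the bqo property and the complexity of coverability.

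\end{document}
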